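\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Qb}{\mathbf Q}
\newcommand{\Cb}{\mathbf C}
\newcommand{\Nb}{\mathbf N}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Mf}{\mathfrak M}
\newcommand{\Pf}{\mathfrak P}
\newcommand{\mf}{\mathfrak m}
\newcommand{\nf}{\mathfrak n}
\newcommand{\pfr}{\mathfrak p}
\newcommand{\qf}{\mathfrak q}
\newcommand{\sfr}{\mathfrak s}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hto}{ht}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
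\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title[Differentially simple rings]{The singularities of differentially simple Noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the completions of the Noetherian local rings in which no non-zero proper ideal is preserved by all derivations. In positive dimension they are exactly the power series rings $B[[x]]$, where $B$ is an arbitrary complete local ring containing the rational numbers. One derivation always suffices, and the ring can be chosen regular outside its closed point. It can be chosen factorial if and only if $B$ is a field or has positive depth, and a Nagata ring if and only if $B$ is reduced. In particular, the regularity theorem of Seidenberg and Hart extends neither to normal rings nor to Nagata rings. The proof rests on a transversality theorem for formal power series and their derivatives.
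\end{abstract}

\maketitle

\section*{Introduction}
Let $A$ be a non-zero Noetherian ring and $\Dc$ a set of derivations of $A$. An ideal $I$ is a {\it $\Dc$-ideal} if $\delta(I)\subset I$ for all $\delta\in\Dc$, and $A$ is {\it $\Dc$-simple} if its only $\Dc$-ideals are $0$ and $A$. When $\Dc=\{\delta\}$ we write $\delta$-ideal and $\delta$-simple. Say that $A$ is {\it differentially simple} if it is $\Dc$-simple for some $\Dc$. Such rings appear whenever one divides by an ideal that is maximal among the proper $\Dc$-ideals.

Vector fields on a variety of characteristic $0$ are tangent to its singular locus, so one might expect a differentially simple ring to be regular. This has been known to be false since 1971, and the problem is to decide which singularities can occur. A differentially simple local ring of dimension $0$ is a field or, in positive characteristic, a truncated polynomial ring over a field \cite{harper}. In positive dimension we have the following answer.

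\begin{introthm}\label{intro}
Let $T$ be a complete local ring of positive dimension. Then:
\begin{enumerate}[label=$(C_{\arabic*})$]
\item $T$ is the completion of a differentially simple local ring $A$ if and only if
\[
T\cong B[[x]]
\]
for a complete local ring $B$ containing $\Qb$.
\item For such $T$, one can choose $A$ normal if and only if one can choose $A$ factorial, and this is the case if and only if $B$ is a field or $\depth B>0$.
\item One can choose $A$ to be a Nagata ring if and only if $B$ is reduced.
\item One can choose $A$ excellent if and only if $B$ is regular.
\end{enumerate}
For given $B$ a single ring $A$ has all the properties that are allowed by $(C_2)$--$(C_4)$. It is $\delta$-simple for $\delta=\partial/\partial x$, and $A_P$ is regular for every non-maximal prime $P$.
\end{introthm}

The substance of Theorem~\ref{intro} lies in the existence assertions, the necessary conditions being essentially known. Posner \cite{posner:closure} proved that a differentially simple algebra of characteristic $0$ that is finitely generated over its constants is normal. Seidenberg \cite{seidenberg:ideals} obtained regularity for algebras of finite type, and Hart \cite{hart} extended this to rings with geometrically regular formal fibres; for complete local rings see also \cite{singh}. Seidenberg \cite{seidenberg:closure} also proved that derivations of a Noetherian domain containing $\Qb$ preserve its normalisation, and hence the conductor. A differentially simple Nagata domain containing $\Qb$ is therefore normal.

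Posner had conjectured that normality holds without any finiteness assumption. Lequain \cite[Example~2.2]{lequain} refuted this by a one-dimensional local domain. Further singular examples, and the failure of properties such as Cohen--Macaulayness, are studied by de Souza Doering and Lequain \cite{doering-lequain}, Goodearl and Lenagan \cite{goodearl-lenagan}, and Brumatti, de Souza Doering and Lequain \cite{bdl}. These papers are the closest to ours. We know of no earlier classification, nor of a singular example that is normal, let alone a Nagata ring. By $(C_2)$ and $(C_3)$ there are singular factorial Nagata examples in every dimension $\geq 2$.

Without derivations the corresponding problems were solved by Lech \cite{lech}, who characterised the completions of local domains, and by Heitmann \cite{heitmann:ufd,heitmann:isolated}, who treated factorial rings and isolated singularities. From Heitmann we take the idea of building $A$ inside $T$ by adjoining general solutions of linear equations. The idea of proving that $A$ is Noetherian by checking flatness on an open set comes from Heinzer, Rotthaus and Wiegand \cite{hrw}. The additional difficulty here is that an element must be adjoined together with all its derivatives, and these cannot be chosen separately. We overcome it with Proposition~\ref{general}. It provides power series whose partial derivatives of all orders have linearly independent K\"ahler differentials at every non-maximal prime. This is a formal counterpart of Thom's transversality theorem, in the spirit of Tougeron \cite{tougeron}.

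The construction allows one to prescribe the derivation: any derivation of $T$ that does not preserve the maximal ideal is obtained by completing a $\delta$-simple ring (Theorem~\ref{descent}). As an application we show in Corollary~\ref{ore} that the finite length modules over any complete local $\Qb$-algebra can be realised as the iterated self-extensions of one simple module over a simple Noetherian domain.

\bigskip
{\it Conventions and standard results}. Rings are commutative, except in Section~\ref{ore-section}, and local rings are Noetherian. The residue field at a prime $\pfr$ is $k(\pfr)$, and the rank of a matrix at $\pfr$ is its rank over $k(\pfr)$. By $\Omega$ we always mean the ordinary module of K\"ahler differentials, which is {\it not} completed. We shall use the following results.
\begin{itemize}
\item[(Z)] (Zariski's lemma, \cite[Lemma~4]{zariski}, \cite[Th.~30.1]{matsumura}.) Let $(T,\mf)$ be a complete local ring containing $\Qb$, let $D$ be a derivation of $T$, and let $x\in\mf$ satisfy $D(x)=1$. Then $T=B[[x]]$ with $B=\Ker D$, and $D=\partial/\partial x$.
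\item[(J)] (The Jacobian criterion, \cite[\S30]{matsumura}.) Let $R$ be a polynomial ring or a formal power series ring in $x_1,\dots,x_n$ over a field of characteristic $0$. If $f_1,\dots,f_m\in R$ are part of a regular system of parameters of $R_\pfr$, then $(\partial f_l/\partial x_i)$ has rank $m$ at $\pfr$.
\item[(N)] (\cite[7.6.4, 7.7.2, 7.8.3]{ega}.) A local ring containing $\Qb$ is a Nagata ring if and only if its formal fibres are reduced. A regular local ring containing $\Qb$ is excellent if and only if its formal fibres are regular. Algebras essentially of finite type over complete local rings are excellent.
\end{itemize}

\section{Transversality and flatness}
In this section $k$ is a field of characteristic $0$ and $\Lambda=k[[x_1,\dots,x_n]]$, where $n\geq1$. We denote the maximal ideal of $\Lambda$ by $\Mf$, put $\partial_i=\partial/\partial x_i$, and give $\Lambda^N$ the $\Mf$-adic topology.

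\subsection{Power series in general position}
Fix $N\geq 0$ and consider the polynomial rings
\[
J_s=\Lambda[Z_{j,\alpha}\ :\ 1\leq j\leq N,\ \alpha\in\Nb^n,\ |\alpha|\leq s].
\]
An element $u\in\Lambda^N$ defines a homomorphism of $\Lambda$-algebras $J_s\to\Lambda$, $e\mapsto e(u)$, by $Z_{j,\alpha}\mapsto\partial^\alpha u_j$. It thus defines a section of $\Spec J_s\to\Spec\Lambda$. Writing $\epsilon_i$ for the $i$th basis vector of $\Nb^n$, the total derivatives
\[
D_i=\partial_i+\sum_{j,\alpha}Z_{j,\alpha+\epsilon_i}\frac{\partial}{\partial Z_{j,\alpha}}\ :\ J_s\to J_{s+1}
\]
satisfy $(D_ie)(u)=\partial_i(e(u))$.

For a tuple $e=(e_1,\dots,e_m)$ in $J_s$, let $\Jac(e)$ be the matrix whose $l$th row consists of the partial derivatives of $e_l$ with respect to all the $x_i$ and $Z_{j,\alpha}$. Let $\Sigma(e)\subset\Spec J_{s+1}$ be the locally closed set of primes $\Pf$ such that
\begin{enumerate}[label=(\roman*)]
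\item $\Mf\not\subset\Pf$ and $e_1,\dots,e_m\in\Pf$;
\item at $\Pf$ the matrix $\Jac(e)$ has rank $m$, while $(D_ie_l)$ has rank $<m$.
\end{enumerate}
Say that $u$ is {\it transversal}\/ to $e$ if the section defined by $u$ does not meet $\Sigma(e)$.

\begin{lemma}\label{thom}
Let $e$ be a tuple in $J_s$, $u^0\in\Lambda^N$, and $L\geq0$. There exists $u^1\in\Lambda^N$ such that the components of $u^1-u^0$ belong to $\Mf^L\cap\Qb[x_1,\dots,x_n]$, and every $u$ in a neighbourhood of $u^1$ is transversal to $e$.
\end{lemma}

\begin{proof}
Introduce variables $t=(t_{j,\beta})$ and put
\[
\tilde u_j=u^0_j+\sum_{L\leq|\beta|\leq L+s+1}t_{j,\beta}\,x^\beta\in\Lambda[t].
\]
The substitution $Z_{j,\alpha}\mapsto\partial^\alpha\tilde u_j$ defines a morphism
\[
\psi:\Spec\Lambda[t]\setminus V(\Mf)\to\Spec J_{s+1}\setminus V(\Mf).
\]
The Taylor expansions $(x_i+\xi_i)^L(x+\xi)^\gamma$, $|\gamma|\leq s+1$, form a basis of the $\Lambda_{x_i}$-module $\Lambda_{x_i}[\xi_1,\dots,\xi_n]/(\xi)^{s+2}$. So the square matrix $(\partial^\alpha(x_i^Lx^\gamma))$, $|\alpha|,|\gamma|\leq s+1$, is invertible over $\Lambda_{x_i}$. Hence $\Lambda_{x_i}[t]$ is a polynomial ring over $(J_{s+1})_{x_i}$, and $\psi$ is smooth.

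We claim that no prime $\Pf'\in\psi^{-1}(\Sigma(e))$ is contained in $\Mf\Lambda[t]$. Assume the contrary. Since $\Jac(e)$ has rank $m$ at $\psi(\Pf')$, the $e_l$ are part of a regular system of parameters at that point. By smoothness the same holds for the $e_l(\tilde u)$ at $\Pf'$. The localisation of $\Lambda[t]$ at $\Mf\Lambda[t]$ is excellent, with completion $k(t)[[x_1,\dots,x_n]]$. Choose a prime $\Pf''$ of this completion lying over $\Pf'$. The completion map is regular, so the $e_l(\tilde u)$ are part of a regular system of parameters at $\Pf''$. By (J) the matrix $(\partial_i(e_l(\tilde u)))=((D_ie_l)(\tilde u))$ has rank $m$ at $\Pf''$. This contradicts (ii).

Let $\bar\Sigma$ be the closure of $\Sigma(e)$ in the target of $\psi$. As $\psi$ is open, $\psi^{-1}(\bar\Sigma)$ is the closure of the locally closed set $\psi^{-1}(\Sigma(e))$, so its finitely many generic points belong to that set. By the claim there exists $H\in\Lambda[t]\setminus\Mf\Lambda[t]$ that vanishes on $\psi^{-1}(\bar\Sigma)$. Choose rational values of the $t_{j,\beta}$ at which $H$ is a unit of $\Lambda$, and let $u^1$ be the corresponding value of $\tilde u$. The section defined by $u^1$ then misses $\bar\Sigma$.

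Consequently, if $\mathfrak a\subset J_{s+1}$ is the ideal of elements vanishing on $\Sigma(e)$, then $\mathfrak a(u^1)\supset\Mf^r$ for some $r$. When $u\equiv u^1\pmod{\Mf^{r+s+2}}$ we get $\mathfrak a(u)+\Mf^{r+1}\supset\Mf^r$, hence $\mathfrak a(u)\supset\Mf^r$ by Nakayama's lemma. Such a $u$ is transversal to $e$.
\end{proof}

\begin{prop}\label{general}
Let $R\subset\Lambda$ be a countably generated $k$-subalgebra, $u^0\in\Lambda^N$, and $L\geq0$. There exists $u\in\Lambda^N$, $u\equiv u^0\pmod{\Mf^L}$, such that for every prime $\pfr\neq\Mf$ the elements
\[
d(\partial^\alpha u_j)\in\Omega_{\Lambda/R}\otimes_\Lambda k(\pfr),\qquad 1\leq j\leq N,\quad\alpha\in\Nb^n,
\]
are linearly independent over $k(\pfr)$.
\end{prop}

\begin{proof}
We first find $u$ that is transversal to all tuples $e$ with coefficients in $R$. Some care is needed since $k$ may be uncountable. Fix a countable set of generators of $R$. Let $k_0\subset k$ be a countable field containing the coefficients of these power series and of $u^0$. Put $\Lambda_0=k_0[[x_1,\dots,x_n]]$, and let $R_0\subset\Lambda_0$ be the countable $k_0$-algebra with the same generators as $R$.

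Each tuple $e$ is obtained from a tuple $f$ in some ring $R_0[Y_1,\dots,Y_q][Z]$ by substituting a point $\lambda\in k^q$ for $Y$. Write $I_m$ for the ideal of $m\times m$ minors. An element $u\in\Lambda_0^N$ is transversal to $e$ if and only if
\[
\Mf\cdot I_m\bigl(\Jac(e)(u)\bigr)\subset\sqrt{(e(u))+I_m\bigl(\partial_i(e_l(u))\bigr)}.
\]
The ideal on the left and the ideal under the root are extended from $k_0(\lambda)[[x_1,\dots,x_n]]$. Since $\Lambda$ is faithfully flat over this ring, the inclusion can be tested there. Thus the set of $u\in\Lambda_0^N$ that are transversal to $e$ depends only on $f$ and on the kernel of the map $k_0[Y]\to k$, $Y\mapsto\lambda$. There are only countably many such data, and by Lemma~\ref{thom} each of the resulting sets contains a dense open subset of $\Lambda_0^N$. Baire's theorem gives $u\equiv u^0\pmod{\Mf^L}$ that belongs to all of them.

Now let $\pfr\neq\Mf$ and $\kappa=k(\pfr)$, and suppose that we have a finite relation
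\begin{equation}\label{relation}
\sum a_{j,\alpha}\,d(\partial^\alpha u_j)+\sum b_\nu\,dr_\nu=0\quad\text{in }\Omega_{\Lambda/k}\otimes\kappa,
\end{equation}
where $a_{j,\alpha},b_\nu\in\kappa$ and $r_\nu\in R$. We have to see that all $a_{j,\alpha}$ vanish. Let $P=k[Z_{j,\alpha},Y_\nu]$ be the polynomial ring on the indices that occur. Map it to $\Lambda$ by $Z_{j,\alpha}\mapsto\partial^\alpha u_j$, $Y_\nu\mapsto r_\nu$, and let $\qf$ be the preimage of $\pfr$. The element
\[
\omega=\sum a_{j,\alpha}\,dZ_{j,\alpha}+\sum b_\nu\,dY_\nu\in\Omega_{P/k}\otimes\kappa
\]
maps to $0$ in $\Omega_{\kappa/k}$. Since $\kappa/k(\qf)$ is separable, it maps to $0$ already in $\Omega_{k(\qf)/k}\otimes\kappa$. Hence $\omega=\sum c_l\,df_l$ with $c_l\in\kappa$ and $f_l\in\qf$. Let $e_l\in R[Z]$ be obtained from $f_l$ by putting $Y_\nu=r_\nu$, so that $e_l(u)\in\pfr$. Contracting \eqref{relation} with the derivations $\partial_i$ gives
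\[
\sum_l c_l\,(D_ie_l)(u)=0\quad\text{in }\kappa,\qquad i=1,\dots,n.
\]

The row $((D_ie_l)(u))_i$ is the image of the row $\Jac(e_l)(u)$ under a $\kappa$-linear map that does not depend on $l$. Select a subtuple of the $e_l$ whose rows $\Jac(e_l)(u)$ form a basis of the span of all these rows. As $u$ is transversal to this subtuple, the linear map is injective on the span. Therefore $\sum c_l\Jac(e_l)(u)=0$. The entry of this row in the column of $Z_{j,\alpha}$ is $a_{j,\alpha}$.
\end{proof}

\subsection{Independent families}\label{strata}
Let $(T,\mf)$ be a non-zero quotient of $\Lambda$, and identify $\Spec T$ with a closed subset of $\Spec\Lambda$. By a {\it stratification} we mean a partition of $\Spec T$ into finitely many irreducible locally closed sets, such that each of these sets $S$, with generic point $\sfr$, satisfies:
\begin{enumerate}[label=(\alph*)]
\item the ring $O_\pfr=(T/\sfr)_\pfr$ is regular for all $\pfr\in S$;
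\item the projective dimension of $T_\pfr$ over $\Lambda_\pfr$ is constant on $S$;
\item $S$ is contained either in the regular locus or in the singular locus of $T$.
\end{enumerate}
The regular locus of a complete local ring is open and projective dimension is semicontinuous. So, by Noetherian induction, any finite partition into locally closed sets can be refined to a stratification. We fix one. By (b) and the Auslander--Buchsbaum formula,
\begin{equation}\label{depth}
\depth T_\pfr=\depth T_\sfr+\dim O_\pfr,\qquad\pfr\in S.
\end{equation}

\begin{defn}
A family $(c_\nu)$ of elements of $T$ is {\it independent at $\pfr$} if the $dc_\nu$ are linearly independent in $\Omega_{O_\pfr/k}\otimes k(\pfr)$.
\end{defn}

If a $k$-subalgebra $R\subset\Lambda$ contains generators of the preimages in $\Lambda$ of all the primes $\sfr$, then there is a natural surjection
\begin{equation}\label{surj}
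\Omega_{O_\pfr/k}\otimes k(\pfr)\to\Omega_{\Lambda/R}\otimes k(\pfr).
\end{equation}
This is how Proposition~\ref{general} will produce independent families.

\begin{lemma}\label{independent}
Let $(c_\nu)$ be a family in $T$, and map the polynomial ring $P=k[(Y_\nu)]$ to $T$ by $Y_\nu\mapsto c_\nu$.
\begin{enumerate}[label=(\arabic*)]
\item Assume that the family is finite and independent at $\pfr$, and let $\qf\subset P$ be the preimage of $\pfr$. Then a regular system of parameters of $P_\qf$ has linearly independent image in $\pfr T_\pfr/\pfr^2T_\pfr$, and $\hto\qf\leq\dim O_\pfr$.
\item Let $y\in T$. If the family is independent at all primes that do not contain $y$, then $T_y$ is flat over $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Let $f_1,\dots,f_h\in\qf$ be a regular system of parameters of $P_\qf$. By (J) the $df_l$ are linearly independent in $\Omega_{P/k}\otimes k(\pfr)$. By assumption this space injects into $\Omega_{O_\pfr/k}\otimes k(\pfr)$. So the images of the $f_l$ are linearly independent in the cotangent space of the regular local ring $O_\pfr$, which gives both assertions.

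(2): Passing to a direct limit, one may assume that the family is finite. Let $y\notin\pfr$, and let $\qf$ and $f_1,\dots,f_h$ be as in (1). Every prime $\pfr'\subset\pfr$ containing the images of the $f_l$ lies over $\qf$, so $\depth T_{\pfr'}\geq h$ by (1) and \eqref{depth}. The ideal $(f_1,\dots,f_h)T_\pfr$ therefore has grade $h$, and the $f_l$ form a regular sequence on $T_\pfr$. Thus $\Tor_1^{P_\qf}(k(\qf),T_\pfr)=0$, and $T_\pfr$ is flat over $P_\qf$ by the local criterion of flatness \cite[Th.~22.3]{matsumura}.
\end{proof}

\subsection{Flatness at the closed point}
For a sequence $y=(y_1,\dots,y_n)$ in a ring $C$ and a $C$-module $M$, we denote the Koszul complex by $K_\bullet(y;M)$, its differential by $b$, and its homology by $H_\bullet(y;M)$. In the next lemma $C$ is not assumed to be Noetherian.

\begin{lemma}\label{flat}
Let $C\subset T$ be a $k$-subalgebra containing generators $y_1,\dots,y_n$ of $\mf$, and put $\nf=(y_1,\dots,y_n)C$. Assume that $H_\bullet(y;T/C)=0$ and that $T_{y_i}$ is flat over $C_{y_i}$ for each $i$. Then $\nf=C\cap\mf$, and $C_\nf$ is a Noetherian local subring of $T$ with completion $T$.
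\end{lemma}

\begin{proof}
The first assumption gives $C/\nf=T/\mf=k$. Put $E=T/C$. The complex $K_\bullet(y;k)$ has zero differential, and
\[
E\otimes^L_CK_\bullet(y;k)\simeq K_\bullet(y;E)\otimes_C^Lk\simeq0,
\]
so $E\otimes^L_Ck\simeq0$. Call a $C$-module a torsion module if each of its elements is killed by a power of $\nf$. Since $\nf$ is finitely generated, a torsion module is a direct limit of modules of finite length with composition factors $k$. It follows that
\begin{equation}\label{torsion}
F\simeq T\otimes_C^LF
\end{equation}
for each bounded complex $F$ with torsion cohomology. In particular $C/\nf^r=T/\mf^r$ for all $r$.

For a $C$-module $M$, let $F$ be the complex
\[
M\to\bigoplus_iM_{y_i}\to\bigoplus_{i<j}M_{y_iy_j}\to\cdots\to M_{y_1\cdots y_n},
\]
in degrees $0,\dots,n$, and let $F^+$ be its part in positive degrees. The cohomology of $F$ is torsion, so by \eqref{torsion} $T\otimes^L_CF$ has no cohomology in negative degrees. By the second assumption the higher Tor modules of $T$ with the terms of $F^+$ vanish, so $T\otimes_C^LF^+$ has no cohomology in degrees $\leq0$. The exact sequences
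\[
H^{-j}(T\otimes^L_CF)\to\Tor_j^C(T,M)\to H^{1-j}(T\otimes^L_CF^+),\qquad j\geq1,
\]
show that $T$ is flat over $C$. Hence the local homomorphism $C_\nf\to T$ is faithfully flat. It is therefore injective, and $C_\nf$ is Noetherian. Its completion is $\varprojlim C/\nf^r=T$.
\end{proof}

\section{Differentially simple subrings of complete local rings}

\subsection{Descent of a derivation}
We now construct the differentially simple rings.

\begin{thm}\label{descent}
Let $(T,\mf)$ be a complete local ring containing $\Qb$, and $\delta$ a derivation of $T$ such that $\delta(\mf)\not\subset\mf$. There exists a local subring $A\subset T$ with completion $T$, such that $\delta(A)\subset A$ and:
\begin{enumerate}[label=(\arabic*)]
\item $A$ is a $\delta$-simple domain.
\item $A_P$ is regular for every non-maximal prime $P$.
\item If $\depth T\geq2$, then $A$ is factorial.
\item If $T$ is reduced, then $A$ is a Nagata ring. If $T$ is regular, then $A$ is excellent.
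\end{enumerate}
\end{thm}

We begin by fixing coordinates. Select $x\in\mf$ such that $\delta(x)$ is a unit. Applying (Z) to $\delta(x)^{-1}\delta$ we get $T=B[[x]]$, where $B=\Ker\delta\cong T/xT$ is a complete local ring. Choose a coefficient field $k\subset B$ and a surjection $k[[x_2,\dots,x_n]]\to B$. Extend it to a surjection $\Lambda\to T$ by $x_1\mapsto x$. Then $\delta$ lifts to the derivation $g\partial_1$ of $\Lambda$, where the unit $g$ is a lift of $\delta(x)$.

Put $Q=\mf_BT$, where $\mf_B$ is the maximal ideal of $B$, so that $T/Q=k[[x]]$. This prime has two properties:
\begin{itemize}
\item[(Q1)] Every proper $\delta$-ideal of $T$ is contained in $Q$.
\item[(Q2)] The elements of $T\setminus Q$ are not zero-divisors in $T$.
\end{itemize}
The first holds because $k[[x]]$ is $\partial/\partial x$-simple. The second holds because $T$ is flat over $B$ and its closed fibre $T/Q$ is a domain \cite[Corollary to Th.~22.5]{matsumura}.

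Since $V(Q)=\{Q,\mf\}$, we can fix a stratification as in Section~\ref{strata} for which $\{Q\}$ is a stratum. Thus $O_Q=k(Q)$. Call a $k$-subalgebra $R\subset\Lambda$ {\it adapted}\/ if it is countably generated, is preserved by $\partial_1$, and contains $g$ as well as generators of the preimages of the generic points of the strata. Any countable subset of $\Lambda$ is contained in an adapted subalgebra. For adapted $R$, and $a\in R$, $v\in\Lambda$, we have
\begin{equation}\label{triangular}
d\bigl((g\partial_1)^j(av)\bigr)\in ag^j\,d(\partial_1^jv)+\sum_{l<j}\Lambda\,d(\partial_1^lv)\qquad\text{in }\Omega_{\Lambda/R}.
\end{equation}

Apply Proposition~\ref{general} to an adapted $R$, with $u^0=(x_1,\dots,x_n)$ and $L=2$. Let $y=(y_1,\dots,y_n)$ be the image of $u$ in $T^n$. The $y_i$ generate $\mf$, and by \eqref{surj} and \eqref{triangular} the family
\[
X^0=(\delta^jy_i)_{1\leq i\leq n,\ j\geq0}
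\]
is independent at every non-maximal prime. Independence at $Q$ implies $y_i\notin Q$, so by (Q2) we have $T\subset T_{y_i}$.

\begin{defn}
An {\it admissible subring} is a countably generated $k$-subalgebra $C\subset T$ with $\delta(C)\subset C$, together with families $X_1,\dots,X_n$ in $C$ that contain $X^0$, such that for each $i$:
\begin{enumerate}[label=(\roman*)]
\item the $k$-algebra $C_{y_i}$ is generated by $X_i$ and $1/y_i$;
\item $X_i$ is independent at all primes of $T$ that do not contain $y_i$.
\end{enumerate}
An admissible subring $C'$ {\it extends}\/ $C$ if $C\subset C'$ and $X_i\subset X_i'$ for all $i$.
\end{defn}

The ring $k[X^0]$ is admissible, with all $X_i=X^0$. The union of a sequence of admissible subrings, each extending the previous one, is again admissible.

\begin{lemma}\label{step}
Let $C$ be an admissible subring and $\gamma\in H_p(y;T/C)$. There exists an admissible subring $C'$ extending $C$ such that $\gamma$ maps to $0$ in $H_p(y;T/C')$.
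\end{lemma}

\begin{proof}
We have $H_0(y;T/C)=T/(C+\mf)=0$, so assume $p\geq1$. Elements of $K_p(y;T)$ have components indexed by the subsets $I\subset\{1,\dots,n\}$ with $p$ elements. Represent $\gamma$ by $w^0\in K_p(y;T)$, so that $z=b(w^0)$ has components in $C$.

Let $R$ be an adapted subalgebra whose image in $T$ contains $C$ and the components of $w^0$. Proposition~\ref{general} gives a tuple $u$ in $\Lambda$, which we index by the subsets with $p+1$ elements. Let $\bar u\in K_{p+1}(y;T)$ be its image, and put
\[
w=w^0+b(\bar u),\qquad C'=C[\delta^jw_I\ :\ |I|=p,\ j\geq0].
\]
Then $w$ also represents $\gamma$, so $\gamma$ maps to $0$ in $H_p(y;T/C')$. Let $X'_i$ consist of $X_i$ and the elements $\delta^jw_I$ with $i\notin I$ and $j\geq0$. It remains to verify (i) and (ii).

(i): The subalgebra of $T_{y_i}$ generated by $X_i'$ and $1/y_i$ contains $C$ and is preserved by $\delta$. So it suffices to see that it contains $w_I$ when $i\in I$. Put $J=I\setminus\{i\}$. The equation $b(w)=z$ gives
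\[
z_J=\pm y_iw_I+\sum_{l\notin I}\pm y_lw_{J\cup\{l\}}.
\]
No index $J\cup\{l\}$ in this sum contains $i$, so one can solve for $w_I$.

(ii): Let $y_i\notin\pfr$. The map \eqref{surj} kills the differentials of the elements of $X_i$, and $X_i$ is independent at $\pfr$. It therefore suffices to see that the $d(\delta^jw_I)$, $i\notin I$, have linearly independent images in $\Omega_{\Lambda/R}\otimes k(\pfr)$. For such $I$ we have
\[
w_I=w_I^0\pm y_i\bar u_{I\cup\{i\}}+\sum_{l\notin I\cup\{i\}}\pm y_l\bar u_{I\cup\{l\}}.
\]
Work modulo the span of the $d(\partial^\alpha u_{I'})$ with $i\notin I'$. By \eqref{triangular} the image of $d(\delta^jw_I)$ is then $\pm y_ig^j\,d(\partial_1^ju_{I\cup\{i\}})$ plus a linear combination of the $d(\partial_1^lu_{I\cup\{i\}})$ with $l<j$. Since $y_ig^j\neq0$ in $k(\pfr)$, the linear independence follows from the choice of $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{descent}]
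An admissible subring $C$ has countable dimension over $k$, and $H_\bullet(y;T)$ has finite dimension. So $H_\bullet(y;T/C)$ has countable dimension. Apply Lemma~\ref{step} successively to the images of the members of a basis, and take the union. This gives an admissible subring $C^+$ extending $C$ such that $H_\bullet(y;T/C)\to H_\bullet(y;T/C^+)$ is zero. Iterate this operation, starting from $k[X^0]$, and from now on let $C$ denote the union. It is admissible, and
\[
H_\bullet(y;T/C)=0.
\]

Lemma~\ref{independent}~(1), with $\pfr=Q$, shows that $X_i$ is algebraically independent over $k$ in $T/Q$. Hence $k[X_i]$ is a polynomial ring, and the ring
\begin{equation}\label{chart}
C_{y_i}=k[X_i][1/y_i]
\end{equation}
injects into $k(Q)$. In particular $C\cap Q=0$. By Lemma~\ref{independent}~(2), $T_{y_i}$ is flat over $C_{y_i}$. Lemma~\ref{flat} now shows that $A=C_{C\cap\mf}$ is a Noetherian local subring with completion $T$. Clearly $\delta(A)\subset A$.

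(1): We have $A\cap Q=0$, so $A$ is a domain. If $I$ is a proper $\delta$-ideal of $A$, then $IT$ is a proper $\delta$-ideal of $T$. By (Q1) we get $I\subset A\cap Q=0$.

(2): Choose $i$ such that $y_i\notin P$. By \eqref{chart}, $A_P$ is a localisation of $k[X_i]$. As $P$ is finitely generated, there is a finite subfamily $X'\subset X_i$ such that $PA_P$ is generated by $\qf=P\cap k[X']$. A regular system of parameters $f_1,\dots,f_h$ of $k[X']_\qf$ then generates $PA_P$. It is a regular sequence on $A_P$, since $A_P$ is flat over $k[X']_\qf$. Hence $A_P$ is regular.

(3): Here $n\geq2$. By \eqref{chart} the ring $A_{y_1}$ is factorial, so by Nagata's criterion \cite[Th.~20.2]{matsumura} it suffices to see that $\bar A=A/y_1A$ is a domain. Since $\depth\bar A>0$, the ring $\bar A$ injects into $\prod_{i\geq2}\bar A_{y_i}$. The elements $y_1,\dots,y_n$ are distinct members of $X_i$, so $\bar A_{y_i}$ is a localisation of a polynomial ring in which $y_2$ is a variable. It follows that $y_2$ is not a zero-divisor in $\bar A$. Hence $\bar A$ injects into $\bar A_{y_2}$, which is a non-zero localisation of a domain.

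(4): The closed formal fibre of $A$ is the field $k$. Let $\pfr\neq\mf$ be a prime of $T$, put $P=\pfr\cap A$, and keep the notation of (2). The local ring at $\pfr$ of the formal fibre over $P$ is
\[
F_\pfr=T_\pfr/(f_1,\dots,f_h).
\]
If $T_\pfr$ is regular, then so is $F_\pfr$, by Lemma~\ref{independent}~(1). By (N) this proves the second assertion.

Assume now that $T$ is reduced and that $\depth F_\pfr=0$. Let $\sfr$ be the generic point of the stratum containing $\pfr$. By flatness and Lemma~\ref{independent}~(1) we have $\depth T_\pfr=h\leq\dim O_\pfr$, so \eqref{depth} gives $\depth T_\sfr=0$. As $T$ is reduced, $T_\sfr$ is a field. Then $T_\pfr$ is regular by condition (c), and hence $F_\pfr$ is regular, so it is a field. Thus the localisations of each formal fibre at its associated primes are fields. The formal fibres are therefore reduced, and $A$ is a Nagata ring by (N).
\end{proof}

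\begin{remark}
The ring $A$ contains the coefficient field $k$, and $\delta$ is $k$-linear. If $k$ is countable, then so is $A$. When $T$ is singular, the singular locus of $A$ is its closed point, and $\delta$ is not tangent to it. The formal trajectory $V(Q)$ of $\delta$ through this point does lie in the singular locus of $T$, but it is Zariski dense in $\Spec A$.
\end{remark}

\subsection{Proof of the classification}
For the necessity in $(C_4)$ we use Hart's theorem, in the following form. We include a proof, which is Seidenberg's argument with the exponential of a derivation. Recall that a differentially simple ring containing $\Qb$ is a domain \cite{posner:simple}.

\begin{prop}\label{hart}
Let $A$ be a differentially simple local ring containing $\Qb$. If the generic formal fibre of $A$ is regular, then $A$ is regular.
\end{prop}

\begin{proof}
Let $T$ be the completion of $A$, and $\mathfrak j$ the radical ideal of the singular locus of $T$. The homomorphism $T\to T[[t]]$ is regular, since $T[t]$ is excellent. So $\mathfrak j[[t]]$ is the radical ideal of the singular locus of $T[[t]]$. A derivation $\delta$ of $A$ extends to $T$, and the automorphism $\exp(t\delta)$ of $T[[t]]$ preserves $\mathfrak j[[t]]$. Hence $\delta(\mathfrak j)\subset\mathfrak j$. The ideal $\mathfrak j\cap A$ is thus preserved by all derivations of $A$, and it is non-zero since the generic formal fibre is regular. Therefore $\mathfrak j=T$.
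\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro}]
Let $A$ be a differentially simple local ring with completion $T$. Suppose that the residue characteristic is $p>0$. Then $p$ and the $p$th powers of the non-units generate a proper ideal that is preserved by all derivations. This ideal is zero, contradicting $\dim A>0$. Hence $\Qb\subset A$.

The maximal ideal of $A$ is non-zero, so it contains an element $x$ such that $\delta(x)$ is a unit for some derivation $\delta$. Extending $\delta(x)^{-1}\delta$ to $T$ and applying (Z), we get $T=B[[x]]$. If $A$ is normal, then either it is a discrete valuation ring and $B$ is a field, or $\depth B=\depth A-1>0$. If $A$ is a Nagata ring, then $T$ embeds in the reduced generic formal fibre, so $B$ is reduced. If $A$ is excellent, then $T$ is regular by Proposition~\ref{hart}, and hence so is $B$. This proves that all the conditions are necessary.

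Conversely, apply Theorem~\ref{descent} to $T=B[[x]]$ and $\delta=\partial/\partial x$. The resulting ring $A$ is $\delta$-simple and regular outside its closed point. It is a discrete valuation ring if $B$ is a field, and factorial if $\depth B>0$. It is a Nagata ring if $B$ is reduced, and excellent if $B$ is regular.
\end{proof}

\section{Applications}

\subsection{Simple Noetherian domains}\label{ore-section}
Let $A$ be a $\delta$-simple commutative Noetherian domain containing $\Qb$, with $\delta\neq0$. The Ore extension $A[\theta;\delta]$ is generated over $A$ by $\theta$, subject to $\theta a-a\theta=\delta(a)$. It is a simple domain, Noetherian on both sides \cite[1.2.9, 1.8.4]{mcconnell-robson}. Theorem~\ref{descent} shows that the local module theory of such rings can be that of any singularity in characteristic $0$.

\begin{cor}\label{ore}
Let $B$ be a commutative complete local ring containing $\Qb$. There exist a simple Noetherian domain $S$ and a simple left $S$-module $L$ with the following property. The category of $S$-modules of finite length whose composition factors are all isomorphic to $L$ is equivalent to the category of $B$-modules of finite length.
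\end{cor}

\begin{proof}
Let $A\subset T=B[[x]]$ be given by Theorem~\ref{descent} for $\delta=\partial/\partial x$, and put $S=A[\theta;\delta]$. Let $\mathcal T$ be the category of left $S$-modules in which every element is killed by a power of the maximal ideal of $A$. It is closed under submodules, quotients and extensions. On a module $M$ in $\mathcal T$ the action of $A$ extends uniquely to a continuous action of $T$, and the relation $\theta a-a\theta=\delta(a)$ holds for all $a\in T$. So $B$ commutes with $\theta$ and $x$, we have $\theta x-x\theta=1$, and $x$ is locally nilpotent on $M$.

The rest is the argument for Kashiwara's equivalence. Put $M_0=\{v\in M: xv=0\}$. For $v\in M_0$ we have $x\theta^jv=-j\theta^{j-1}v$, and by induction on the order of nilpotence it follows that $M=\bigoplus_{j\geq0}\theta^jM_0$. Hence $M\mapsto M_0$ is an equivalence from $\mathcal T$ to the category of $B$-modules in which every element is killed by a power of $\mf_B$. Its inverse is $M_0\mapsto\Qb[\theta]\otimes_\Qb M_0$. Let $L$ correspond to $B/\mf_B$, and restrict the equivalence to objects of finite length.
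\end{proof}

\subsection{Examples}
In each example $A$ is the ring attached to $B$ by Theorem~\ref{intro}. Thus $A$ is $\delta$-simple and its closed point is its only singular point.

\begin{example}
Let $B=\Cb[[a,b]]/(ab)$. Then $A$ is a two-dimensional factorial Nagata ring of multiplicity $2$. No singular example of smaller dimension is normal. Taking instead $B=\Cb[[a,b]]/(a^2)$, one gets a two-dimensional factorial ring whose completion is not reduced.
\end{example}

\begin{example}
Let $B=\Cb[[a,b,c]]/(ab-c^2)$. Then $A$ is a three-dimensional factorial Nagata ring whose completion is a normal hypersurface. In particular its generic formal fibre is normal, so ``regular'' cannot be weakened to ``normal'' in the hypothesis of Proposition~\ref{hart}.
\end{example}

\begin{example}
Let $B=\Cb[[a,b,c]]/(ab,ac)$, the union of a plane and a line. Then $A$ is a factorial Nagata ring of dimension $3$ and depth $2$, so it is not Cohen--Macaulay. Its completion is not equidimensional, so by Ratliff's theorem \cite[Th.~31.7]{matsumura} it is not universally catenary either.
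\end{example}

\end{document}
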